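\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pre}[1]{{}^\bullet{#1}}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\co}{\mathrel{\mathit{co}}}
\newcommand{\cf}{\mathrel{\#}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Causal Consistency of Reversible Occurrence Nets by Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melgratti, Mezzina and Ulidowski reverse a Place/Transition net by adding an inverse to every transition of its unfolding. Their main theorem is causal consistency: two computations from the same marking end in the same marking exactly when they differ by swapping concurrent steps and cancelling inverse ones. We give a short, self-contained proof. It rests on one observation: the first reverse step of a computation from the initial marking cancels against the forward step that it undoes. Only forward transitions are swapped, and the only facts needed about the net concern its forward behaviour. No Square, Parabolic or Shortening Lemma is used, and no independence or well-foundedness property of reverse steps has to be checked. The results on reachable markings and on the finite coloured representation follow in a few lines.
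\end{abstract}

\maketitle

\section{Introduction}

The ability to undo computation steps is exploited in debugging~\cite{GLM14} and in the modelling of transactions~\cite{DK05}, among other areas. A sequential program is undone from its last step backwards. A concurrent system need not have a last step, and the usual discipline, due to Danos and Krivine~\cite{DK04}, lets a step be undone whenever none of its consequences is still in effect. The theorem that validates such a semantics is \emph{causal consistency}. It says that the state reached determines the computation, up to the order of concurrent steps and up to steps that were done and undone.

In a Petri net the obstacle to reversal is that a place may have several producers, so that a token does not reveal where it came from. Melgratti, Mezzina and Ulidowski~\cite{MMU20} remove it by unfolding the net into an occurrence net, where producers are unique, and giving each transition an inverse. Their main result is causal consistency for these reversible occurrence nets~\cite[Theorem~4.6]{MMU20}.

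Their proof follows~\cite{DK04}. It extends concurrency to reverse transitions, establishes a Square Lemma, a Parabolic Lemma and a Shortening Lemma, and ends with a lexicographic induction over several cases. The simplest proof we know of is the axiomatic one of Lanese, Phillips and Ulidowski~\cite{LPU20,LPU24}, which remains the method used in recent work~\cite{MMP26,OYYM26}. There one checks three axioms for the reversible system: independent steps of either direction complete to a square, distinct coinitial reverse steps are independent, and there is no infinite reverse computation. The Parabolic Lemma is derived by counting forward steps that precede reverse ones, and a short argument about loops finishes the proof.

Both proofs therefore begin by studying how reverse steps behave after an arbitrary mixed computation. This suggests a question:
\begin{quote}\centering
\emph{Does causal consistency follow from facts about\\ forward computations alone?}
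\end{quote}
We show that it does. Take a computation from the initial marking and look at its \emph{first} reverse step $\rev t$. What precedes this step is an ordinary computation of the occurrence net. It contains $t$, and $t$ is concurrent with everything fired after it. So $t$ can be moved next to $\rev t$, and the pair can be deleted. Repeating this removes all reverse steps. The loop argument of~\cite{LPU20,LPU24}, which we borrow, then gives the theorem.

Sections~\ref{sec:bg} and~\ref{sec:rev} contain definitions. The whole proof is in Section~\ref{sec:prop}, and it uses no result from the literature. Sections~\ref{sec:pt} and~\ref{sec:col} deduce the remaining theorems of~\cite{MMU20}.

\section{Background}\label{sec:bg}

\subsection{Petri Nets}

A \emph{\textsc{p/t} net} has a set of places and a disjoint set of transitions. Each transition $t$ has a \emph{preset} $\pre t$ and a \emph{postset} $\post t$, both non-empty multisets of places. We say that $t$ \emph{consumes} the places of $\pre t$ and \emph{produces} those of $\post t$. A \emph{marking} is a multiset of places, and $\oplus$ is the sum of multisets. The \emph{firings} of $t$ are
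\[
  \pre t\oplus n\ \xrightarrow{\ t\ }\ \post t\oplus n ,
\]
where $n$ is any marking. A \emph{firing sequence} is a finite sequence of consecutive firings. We name it by its transitions, writing `$;$' for concatenation and $\epsilon$ for an empty sequence. Sequences are \emph{coinitial} if their first markings agree, and \emph{cofinal} if their last markings agree.

\subsection{Occurrence Nets and Unfoldings}

Put $a\prec t$ if $t$ consumes $a$, and $t\prec a$ if $t$ produces $a$. \emph{Causality} $\preceq$ is the reflexive and transitive closure of $\prec$. Two places or transitions $x,y$ are in \emph{conflict}, $x\cf y$, if there are distinct transitions $t\preceq x$ and $t'\preceq y$ that consume a common place. They are \emph{concurrent}, $x\co y$, if none of $x\preceq y$, $y\preceq x$ and $x\cf y$ holds.

\begin{defi}[Occurrence net]\label{def:occ}
A net $O$ whose presets and postsets are sets, with initial marking $m_0$, is an \emph{occurrence net} if
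\begin{enumerate}
\item $\prec$ has no cycle;
\item every marking reachable from $m_0$ is a set;
\item $m_0$ is the set of places that have no producer;
\item every place has at most one producer;
\item no transition is in conflict with itself.
\end{enumerate}
\end{defi}

The rest of this section is needed only in Sections~\ref{sec:pt} and~\ref{sec:col}. A set of places is \emph{concurrent} if its elements are pairwise concurrent and only finitely many transitions lie below them.

\begin{defi}[Unfolding]\label{def:unf}
The \emph{unfolding} $U$ of a \textsc{p/t} net $N$ with marking $m$ is generated by the rules below, where the \emph{folding map} $f$ sends $a(h,i)$ to $a$ and $t(H)$ to $t$.
\begin{enumerate}
\item For $1\le i\le m(a)$, there is an initially marked place $a(\emptyset,i)$.
\item For each transition $t$ of $N$ and each concurrent set $H$ of places with $f(H)=\pre t$ as multisets, there is a transition $t(H)$ with preset $H$. Its postset consists of the new places $a(\{t(H)\},i)$ with $1\le i\le \post t(a)$.
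\end{enumerate}
\end{defi}

It is standard that $U$ is an occurrence net~\cite{NPW81,HW08}.

\section{Reversing Occurrence Nets}\label{sec:rev}

Fix an occurrence net $O$ with initial marking $m_0$.

\begin{defi}[\cite{MMU20}]
The net $\rev O$ is obtained from $O$ by adding, for each transition $t$, a \emph{reverse} transition $\rev t$ with preset $\post t$ and postset $\pre t$. The transitions of $O$ are called \emph{forward}, and the reverse of $\rev t$ is $t$.
\end{defi}

If $s=t_1;\dots;t_k$ leads from $m$ to $m'$ in $\rev O$, then $\rev s=\rev{t_k};\dots;\rev{t_1}$ leads from $m'$ to $m$. A \emph{run} is a firing sequence of $\rev O$ that starts at $m_0$. It is \emph{forward} if all its transitions are. A marking is \emph{reachable} in $\rev O$ if some run ends in it. The symbols $\preceq$ and $\cf$ always refer to $O$.

\begin{defi}[Reverse equivalence]
The relation $\asymp$ is the least equivalence on firing sequences of $\rev O$ that is closed under concatenation and satisfies
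\[
  t;t'\asymp t';t\quad\text{if } t\co t',
  \qquad\qquad t;\rev t\asymp\epsilon,
  \qquad\qquad \rev t;t\asymp\epsilon,
\]
whenever the two sides are coinitial firing sequences.
\end{defi}

The two sides of each rule change the number of tokens in every place by the same amount. Hence
\begin{equation}\label{eq:sound}
  \text{equivalent sequences are coinitial and cofinal.}
\end{equation}
Cancelling from the middle outwards also gives $\rev s;s\asymp\epsilon$ for every firing sequence $s$.

\begin{rem}
In~\cite{MMU20} the relation $\co$ is extended to reverse transitions, and the first rule applies to them too. The reader may take \emph{any} such extension. Property~\eqref{eq:sound} does not depend on which swaps are allowed, and below we swap only forward transitions that are concurrent in $O$.
\end{rem}

As in~\cite{MMU20}, we consider sequences that start at a reachable marking. Some such assumption is needed. If the only two transitions $t_1,t_2$ both have preset $a$, then from the unreachable marking $a\oplus a$ the sequences $t_1;t_2$ and $t_2;t_1$ are cofinal, although $t_1\cf t_2$.

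\section{Properties}\label{sec:prop}

We begin with a classical fact about occurrence nets, which does not involve reversal.

\begin{lem}[Token Lemma]\label{lem:token}
Let $w$ be a forward run.
\begin{enumerate}
\item[(a)] No transition occurs twice in $w$, and a place that has been consumed stays empty for the rest of $w$.
\item[(b)] If $y\preceq x$ are distinct transitions and $x$ occurs in $w$, then $y$ occurs in $w$ before $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Each place has exactly one source of tokens: either $m_0$ or its only producer.

(a) As long as no transition has been repeated, each place has received at most one token, so consumed places stay empty. A transition that has fired is then disabled, as its preset is non-empty. So a first repetition never happens.

(b) If $y\prec a\prec x$, the token that $x$ takes from $a$ was put there by $y$. The claim follows by induction along a path from $y$ to $x$.
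\end{proof}

The next lemma removes one reverse step.

\begin{lem}[Cancellation Lemma]\label{lem:cancel}
Let $w;\rev t$ be a run in which $w$ and $t$ are forward. Then $w=u;t;v$ for some $u$ and $v$, and $w;\rev t\asymp u;v$.
\end{lem}

\begin{proof}
The places of $\post t\neq\emptyset$ are all marked after $w$, and only $t$ can have filled them. So $w=u;t;v$. For every $x$ in $v$ we have $t\co x$, by Lemma~\ref{lem:token}:
\begin{itemize}
\item $x\not\preceq t$, by (b), because the only occurrence of $x$ comes after $t$.
\item $t\not\preceq x$. Otherwise some $y\preceq x$ consumes a place of $\post t$. By (b), $y$ occurs in $w$, and by (a) that place is empty after $w$.
\item $\neg(t\cf x)$. Otherwise, by (b), two distinct transitions of $w$ consume the same place, contrary to (a).
\end{itemize}
In particular $x$ consumes no place of $\post t$, so wherever $t;x$ can fire, $x;t$ can fire too. Swapping $t$ with the transitions of $v$ one at a time gives
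\[
  u;t;v;\rev t\ \asymp\ u;v;t;\rev t\ \asymp\ u;v. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:fwd}
Every run is equivalent to a forward run.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:cancel} to the prefix that ends with the first reverse step, and repeat until no reverse step is left.
\end{proof}

\begin{exa}
Let $m_0=a\oplus b$, and let $t_1$, $t_2$ and $t_3$ move a token from $a$ to $c$, from $b$ to $d$ and from $d$ to $e$, respectively. Two applications of Lemma~\ref{lem:cancel} give
\[
  t_1;t_2;t_3;\rev{t_1};\rev{t_3}\ \asymp\ t_2;t_3;\rev{t_3}\ \asymp\ t_2 .
\]
The first moves $t_1$ past $t_2$ and $t_3$. The second needs no swap.
\end{exa}

We can now prove the main theorem, \cite[Theorem~4.6]{MMU20}. The passage to a loop at the initial marking is taken from~\cite[Section~3]{LPU24}.

\begin{thm}[Causal Consistency]\label{thm:cc}
Let $s_1$ and $s_2$ be firing sequences of $\rev O$ that start at the same reachable marking. Then $s_1\asymp s_2$ if and only if $s_1$ and $s_2$ are cofinal.
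\end{thm}

\begin{proof}
$\Rightarrow$ part: This is~\eqref{eq:sound}.

\noindent
$\Leftarrow$ part: Let $r$ be a run that ends where $s_1$ and $s_2$ start. Then $\ell=r;s_1;\rev{s_2};\rev r$ is a run that ends in $m_0$. By Corollary~\ref{cor:fwd} and~\eqref{eq:sound}, it is equivalent to a forward run that ends in $m_0$. That run is empty, since a last transition would leave a token in a place outside $m_0$. Hence $\ell\asymp\epsilon$, and
\[
  s_1\ \asymp\ \rev r;\ell;r;s_2\ \asymp\ \rev r;r;s_2\ \asymp\ s_2 . \qedhere
\]
\end{proof}

This completes the proof. It used only conditions (3) and (4) of Definition~\ref{def:occ}. Corollary~\ref{cor:fwd} and~\eqref{eq:sound} also give~\cite[Theorem~4.7]{MMU20} at once.

\begin{thm}\label{thm:reach}
The nets $O$ and $\rev O$ have the same reachable markings.
\end{thm}

\section{Reversing \textsc{p/t} Nets}\label{sec:pt}

Let $N$ be a \textsc{p/t} net with marking $m$ and unfolding $U$. Its reversible semantics in~\cite{MMU20} is the net $\rev U$, to which Theorem~\ref{thm:cc} applies directly. One more fact is enough to relate $\rev U$ to $N$.

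\begin{lem}\label{lem:coset}
Every marking $n$ reachable in $\rev O$ is a concurrent set.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:reach}, some forward run $w$ ends in $n$, so $n$ is a set. The producer of a place of $n$, if there is one, occurs in $w$. By Lemma~\ref{lem:token}(b), so does every transition below a place of $n$. These transitions are thus finitely many. By Lemma~\ref{lem:token}(a), no two of them consume the same place, and none consumes a place of $n$. The first fact excludes conflict within $n$, and the second excludes causality.
\end{proof}

\begin{thm}[{\cite[Theorem~5.3]{MMU20}}]
The markings of $N$ reachable from $m$ are exactly the images under $f$ of the markings reachable in $\rev U$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:reach} we may replace $\rev U$ by $U$. The map $f$ sends the initial marking to $m$, and firings to firings. Conversely, let $n$ be reachable in $U$ and let $t$ be enabled at $f(n)$. Choose $H\subseteq n$ with $f(H)=\pre t$. By Lemma~\ref{lem:coset}, $t(H)$ is a transition of $U$, and its firing at $n$ is sent to the firing of $t$ at $f(n)$. Induction on the length of a firing sequence concludes the proof.
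\end{proof}

\section{Finite Representation of Reversible \textsc{p/t} Nets}\label{sec:col}

The net $\rev U$ can be infinite when $N$ is finite. For this reason~\cite{MMU20} also defines a coloured net $\enc N$ with the places and transitions of $N$. Write $a(c)$ for a token of colour $c$ in place $a$. The initial tokens are the $a(\emptyset,i)$ with $1\le i\le m(a)$. A transition $t$ with $\pre t=a_1\oplus\dots\oplus a_k$ has the input and output patterns
\[
  h=a_1(x_1)\oplus\dots\oplus a_k(x_k)
  \qquad\text{and}\qquad
  \{\,a(\{t(h)\},i)\mid 1\le i\le\post t(a)\,\},
\]
where $x_1,\dots,x_k$ are distinct variables. The net $\rev{\enc N}$ has in addition a transition $\rev t$ with the two patterns exchanged. To fire a transition, one substitutes colours for the variables and applies the ordinary firing rule. If the substitution turns $h$ into $H$, we label the firing $t(H)$ or $\rev{t(H)}$, according to its direction.

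\begin{thm}[Correctness, {\cite[Theorem~6.10]{MMU20}}]
From their common initial marking, $\rev{\enc N}$ and $\rev U$ have the same firing sequences, passing through the same markings.
\end{thm}

\begin{proof}
By induction, it suffices to compare the firings at a marking $n$ reachable in $\rev U$. Each firing of $\rev U$ is a coloured firing, by the definitions. For the converse we must show that if a coloured firing $t(H)$ or $\rev{t(H)}$ is enabled at $n$, then $t(H)$ is a transition of $U$. In the first case $H\subseteq n$ is concurrent by Lemma~\ref{lem:coset}, so rule~(2) of Definition~\ref{def:unf} applies. In the second case $n$ contains a token $a(\{t(H)\},i)$. This is a place of $U$, and such a place is generated only together with $t(H)$.
\end{proof}

\section{Conclusions}

We have proved causal consistency for reversible occurrence nets by cancelling reverse steps in the order in which they occur.

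The closest earlier work is that of Lanese, Phillips and Ulidowski~\cite{LPU20,LPU24}. We keep their closing argument and replace everything that leads up to it. The three axioms on the reversible system and the derivation of the Parabolic Lemma give way to Lemmas~\ref{lem:token} and~\ref{lem:cancel}. The saving comes from working only at the end of a forward run. There, no invariant of mixed computations is needed and no reverse step has to be moved. The Parabolic Lemma of~\cite{MMU20} becomes a consequence: if $w_1$ and $w_2$ are forward runs to the two ends of $s$, then $s\asymp\rev{w_1};w_2$ by Theorem~\ref{thm:cc}. In exchange, the axiomatic theory covers many models at once, whereas our two lemmas are about nets.

The individual ingredients have precedents. Lemma~\ref{lem:token} belongs to the standard theory of occurrence nets~\cite{NPW81}. Commuting a step towards its inverse and deleting both is the move behind the Shortening Lemmas of~\cite{DK04,MMU20}, and behind the word problem for free partially commutative groups~\cite{Wra88}. Theorem~\ref{thm:reach} is also known when only some transitions can be undone~\cite{MMPPU19}. There are more abstract viewpoints as well. Reversibility has a categorical treatment that includes Petri nets~\cite{DKS07}. The configurations of an event structure form a median graph~\cite{BC93}, and hence span a simply connected cube complex~\cite{Che00}; Theorem~\ref{thm:cc} can be read as that simple connectivity for the state space of $\rev O$.

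Corollary~\ref{cor:fwd} uses nothing about nets beyond Lemma~\ref{lem:cancel}. It would be interesting to see for which reversible calculi the analogue of that lemma can be read off the forward semantics as directly as it can here.

\end{document}
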